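\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\K\left(\left(t^{-1}\right)\right)}

\title{A Logarithmic Bound for the $t$--adic Littlewood Problem\\ in Characteristic Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $t$--adic Littlewood Conjecture is false over every infinite field and over every field of odd characteristic. It is open over the finite fields of characteristic 2.

For every $n\ge 2$, an explicit fraction $\Xi_n\in\F_2(t)$ with denominator $(t+1)^n$ is constructed such that all partial quotients of all the shifts $t^k\Xi_n$ have degree at most $\log_2 n+5$. Consequently, the $t$--adic Littlewood product of $\Xi_n$ stays above $1/(32n)$ for all polynomials of degree less than $n$. This does not settle the conjecture.

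The proof rests on an exact formula for the behaviour of good approximations under the substitution $t\mapsto t^2$. The formula holds in any characteristic. Over any field containing a non--square, it yields a counterexample with constant $2^{-2}$. In odd characteristic, the constant is thus independent of the field.
\end{abstract}

\tableofcontents

\section{Introduction}

Write $|\langle x\rangle|$ for the distance from a real number $x$ to the nearest integer. Littlewood conjectured that
$$\inf_{m\ge 1} m\cdot|\langle m\alpha\rangle|\cdot|\langle m\beta\rangle|=0$$
for all real $\alpha$ and $\beta$. The $p$--adic variant, due to De Mathan and Teuli\'e~\cite{MT}, replaces the last factor with $|m|_p$. Both problems are unsolved, although in each case the exceptions form a set of Hausdorff dimension zero~\cite{EKL,EK}.

\paragraph{}
Their analogues over function fields are stated as follows. Let $\K$ be a field. A non--zero element $\Theta$ of $\LL$ has a degree, namely the largest exponent of $t$ occurring in it, and an absolute value $|\Theta|=2^{\deg\Theta}$. By convention, $\deg 0=-\infty$. The sum of the terms of $\Theta$ with negative exponent is denoted by $\langle\Theta\rangle$. Set
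$$c(\Theta)\,=\,\inf_{N\neq 0,\;k\ge 0}|N|\cdot\left|\langle Nt^k\Theta\rangle\right|,$$
where $N$ runs over $\K[t]$. The \emph{$t$--adic Littlewood Conjecture} ($t$--LC) of~\cite{MT} predicts that $c(\Theta)=0$ for every $\Theta$. The analogue of Littlewood's original problem was introduced by Davenport and Lewis~\cite{DL}. Both statements fail when $\K$ is infinite~\cite{DL,MT}.

\paragraph{}
Over a finite field, the first counterexample to $t$--LC was found by Adiceam, Nesharim and Lunnon~\cite{ANL}. They showed, with the help of a computer, that the Paper--Folding series has constant $2^{-4}$ over $\F_3$. Garrett and Robertson~\cite{GR} treated the characteristics 5, 7 and 11, and Adiceam and Badziahin~\cite{AB} all characteristics congruent to 3 modulo 4. Lai and Sprang~\cite{LS} then settled every odd characteristic $p$. Their series satisfies
\begin{equation}\label{LSbound}
c(\Theta)\ge 2^{-2^{r+1}},\qquad\text{where } 2^r \text{ is the largest power of 2 dividing } p-1.
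\end{equation}
Badziahin, Pavlenkov and Zorin~\cite{BPZ} extended their construction to an uncountable family.

\paragraph{}
The proofs in~\cite{AB,LS,BPZ} all require a non--square in the ground field, and a finite field of characteristic 2 has none. For these fields, Robertson~\cite{R} proved that the exceptional set has full Hausdorff dimension once the Littlewood product is multiplied by the square of a logarithm. The main result below is an explicit construction which loses a single logarithm, uniformly in the shift $k$, on any prescribed range of degrees. Throughout, the polynomial part of a series is not counted among its partial quotients.

\begin{thm}\label{thmtwo}
For every integer $n\ge2$ there is an explicit fraction $\Xi_n\in\F_2(t)$, with denominator exactly $(t+1)^n$, which has the following property. If $\K$ has characteristic 2, if $k\ge0$ and if $N\in\K[t]$ is not divisible by $(t+1)^n$, then
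\begin{equation}\label{mainineq}
|N|\cdot\left|\langle Nt^k\Xi_n\rangle\right|\,\ge\,\frac{1}{32\,n}.
\end{equation}
In particular, for every $k\ge 0$, the partial quotients of $t^k\Xi_n$ have degree at most $\log_2n+5$.

When $n=2^{m+1}-m-2$ with $m\ge 2$, the right--hand side of~\eqref{mainineq} can be replaced with $2^{-m}$, and the bound on the degrees with $m$.
\end{thm}

The order $j$ Hankel determinant of a series is non--zero exactly when $j$ is the degree of the denominator of one of its convergents (see, e.g.,~\cite[\S2]{ANL}). Theorem~\ref{thmtwo} thus has the following consequence for the Number Wall of $\Xi_n$, that is, for the array of all its shifted Hankel determinants.

\begin{coro}
For every $n\ge 2$ there is a periodic binary sequence $(\theta_i)_{i\ge1}$ of linear complexity $n$ such that, for every $k\ge0$, the list
$$\det\left(\theta_{k+u+v-1}\right)_{1\le u,v\le j},\qquad j=1,\dots,n,$$
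contains at most $\log_2n+4$ consecutive zeros.
\end{coro}

When the ground field contains a non--square, the same argument loses nothing.

\begin{thm}\label{thmodd}
Let $\K$ be any field and let $\nu\in\K$ be a non--square. Then the series
\begin{equation}\label{defThetanu}
\Theta_\nu\,=\,\sum_{j=0}^{\infty}\frac{t^{2^j}}{(t^2-\nu)(t^4-\nu)\cdots(t^{2^{j+1}}-\nu)}
\end{equation}
satisfies $c(\Theta_\nu)=2^{-2}$.
\end{thm}

This applies to every finite field of odd characteristic. It replaces the bound~\eqref{LSbound}, which tends to zero with $r$, with an absolute constant.

\paragraph{}
These results fall short of the two main open problems in the subject. The fraction $\Xi_n$ depends on $n$ and the bound~\eqref{mainineq} tends to zero, so that $t$--LC in characteristic 2 remains undecided. Nothing is proved about the problem of Davenport and Lewis over finite fields.

\paragraph{}
The method owes much to Lai and Sprang~\cite{LS}. Splitting an approximation into its even and odd parts, eliminating the series between the two, and descending along $t\mapsto t^2$ are their ideas. The role of a quadratic non--residue was brought out in~\cite{AB}. In characteristic 2 the elimination amounts to computing a Wronskian, a device which goes back in this context to Osgood~\cite{O}; see also the work of Baum and Sweet~\cite{BS}. What is added here is a functional equation for which the descent is governed by an exact formula (Proposition~\ref{descent}), together with the treatment of the case where no non--square exists.

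\section{Reduction of the Problem to the Excess of Rational Functions}

In this section and the next, the field $\K$ is arbitrary. Let $x\in\K(t)$. Write it in lowest terms as
\begin{equation}\label{lowest}
x=\frac{P}{t^kN},\qquad\text{where } P,N\in\K[t],\quad k\ge0\quad\text{and}\quad N(0)\ne0,
\end{equation}
and set $H(x)=2\deg N+k$. This is a non--negative integer. Coprime polynomials remain coprime when $t$ is replaced with $t^2$, so that
\begin{equation}\label{Hdouble}
H\left(z(t^2)\right)=2H(z)\qquad\text{for every } z\in\K(t).
\end{equation}

\begin{defi}
The \emph{excess} of $x\in\K(t)$ with respect to $\Theta\in\LL$ is
$$e_\Theta(x)\,=\,-\deg(\Theta-x)-H(x).$$
It is an integer unless $x=\Theta$, in which case it equals $+\infty$.
\end{defi}

With the notation of~\eqref{lowest}, the definition reads
\begin{equation}\label{excessdeg}
\deg\left(t^kN\Theta-P\right)=-\deg N-e_\Theta(x).
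\end{equation}

\begin{lem}\label{reduction}
Let $\Theta\in\LL$ and let $\delta$ be an integer. Assume that $e_\Theta(x)\le\delta$ for every $x\in\K(t)$ other than $\Theta$. Then
$$|N|\cdot\left|\langle Nt^k\Theta\rangle\right|\ge2^{-\delta}$$
for all $N\in\K[t]$ and $k\ge0$ such that $\langle Nt^k\Theta\rangle\neq0$.
\end{lem}

\begin{proof}
Let $P$ be the polynomial part of $Nt^k\Theta$ and let $x=P/(t^kN)$. Then $x\neq\Theta$. The denominator of $x$ divides $t^kN$, whence $H(x)\le2\deg N+k$. Therefore
$$\deg N+\deg\langle Nt^k\Theta\rangle\,=\,2\deg N+k+\deg(\Theta-x)\,\ge\,-e_\Theta(x)\,\ge\,-\delta.\qedhere$$
\end{proof}

Recall also that if $Q$ is the denominator of a convergent of a series $\Theta$ and if $a$ is the next partial quotient, then $|Q|\cdot|\langle Q\Theta\rangle|=2^{-\deg a}$ (see~\cite[Chapter 9]{T}). Under the assumption of Lemma~\ref{reduction}, the partial quotients of every shift $t^k\Theta$ thus have degree at most $\delta$.

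\section{The Descent}

Let $D\in\K[t]$ be a polynomial of degree $d\ge 1$ with $D(0)\neq0$. Let $\Theta,\Phi\in\LL$ be related by
\begin{equation}\label{mahler}
\Theta(t)\,=\,\frac{\Phi(t^2)+t}{D(t)}.
\end{equation}
Any $z\in\K(t)$ determines a rational function $\left(z(t^2)+t\right)/D(t)$, which will be called the \emph{lift} of $z$. The first step is to show that all approximations to $\Theta$ of large excess arise in this way.

\begin{lem}\label{lift}
If $x\in\K(t)$ satisfies $e_\Theta(x)>d$, then $x$ is the lift of some $z\in\K(t)$.
\end{lem}

\begin{proof}
Write $x$ as in~\eqref{lowest}. Put $h=\deg N$, $A=t^kN$ and $B=DP-tA$, so that $Dx-t=B/A$. The claim is that $B/A$ lies in $\K(t^2)$.

By~\eqref{mahler},
\begin{equation}\label{eta}
A\,\Phi(t^2)-B\,=\,\eta,\qquad\text{where }\eta=D\cdot(A\Theta-P).
\end{equation}
From~\eqref{excessdeg} and the assumption, $\deg\eta\le-h-1$.

Given a series $f$, let $f^+$ and $f^-$ collect its terms of even and of odd exponent respectively. This makes sense in any characteristic. Since $\Phi(t^2)$ has only even exponents, equation~\eqref{eta} splits into the two equations $A^{\pm}\Phi(t^2)-B^{\pm}=\eta^{\pm}$. Eliminating $\Phi(t^2)$ between them gives
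$$W\,:=\,A^+B^--A^-B^+\,=\,A^-\eta^+-A^+\eta^-.$$
The first expression shows that $W$ is a polynomial divisible by $t^k$. The second shows that
$$\deg W\le(k+h)-h-1=k-1.$$
Hence $W=0$.

At least one of $A^+$ and $A^-$ is non--zero. As $W=0$, the fraction $B/A$ equals $B^+/A^+$ in the former case and $B^-/A^-$ in the latter. Either quotient belongs to $\K(t^2)$.
\end{proof}

The excess of a lift can be computed exactly. This is done for the two choices of $D$ that are needed.

\begin{prop}\label{descent}
Let $z\in\K(t)$ and let $x$ be its lift.
\begin{enumerate}
\item Assume that $D=t^2-\nu$, where $\nu$ is not a square in $\K$. Then
$$H(x)=2H(z)+4\qquad\text{and}\qquad e_\Theta(x)=2e_\Phi(z)-2.$$
\item Assume that $\K$ has characteristic 2 and that $D=(t+1)^m$, where $m\ge1$. Then $x$ has a pole of order at least $m-1$ at $t=1$, and
$$e_\Theta(x)=\begin{cases}2e_\Phi(z)-m+2&\text{if } z(1)=1,\\ 2e_\Phi(z)-m&\text{otherwise.}\end{cases}$$
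The second case includes that where $z$ has a pole at $t=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $y=z(t^2)$, so that $x=(y+t)/D$. Let $\Delta$ be the degree of the denominator of $x$ minus the degree of the denominator of $y$. These denominators can differ only at the prime factors of $D$, and $t$ is not one of them. By~\eqref{Hdouble},
$$H(x)=2H(z)+2\Delta.$$
Moreover $\Theta-x=(\Phi-z)(t^2)/D$, whence $\deg(\Theta-x)=2\deg(\Phi-z)-d$. Therefore
\begin{equation}\label{general}
e_\Theta(x)=2e_\Phi(z)+d-2\Delta,
\end{equation}
and it remains to determine $\Delta$.

In the first case, $D$ is irreducible. If $z$ has a pole at $\nu$, then $y$ and $y+t$ have a pole of the same order at $D$, and division by $D$ raises this order by one. If $z$ is regular at $\nu$, then $y+t$ is congruent to $z(\nu)+t$ modulo $D$. This residue is non--zero since $z(\nu)\in\K$, so that $x$ has a simple pole at $D$. In both situations $\Delta=2=d$.

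In the second case, put $\pi=t+1$ and note that $t^2+1=\pi^2$. If $z$ has a pole at $1$, then $y$ and $y+t$ have a pole of the same order there, and $\Delta=m$. Otherwise $y=z(1)+O(\pi^2)$, and so
$$y+t\,=\,\left(z(1)+1\right)+\pi+O(\pi^2).$$
This vanishes at $t=1$ to order exactly one if $z(1)=1$, and does not vanish if $z(1)\neq1$. Thus $\Delta=m-1$ or $\Delta=m$ accordingly. In every situation the order of the pole of $x$ at $t=1$ is at least $\Delta\ge m-1$. The formulae now follow from~\eqref{general}.
\end{proof}

\section{Proofs of the Main Results}

\subsection{Characteristic Two}

Let $\K$ have characteristic 2. Given positive integers $m_1,\dots,m_J$, define rational functions over $\F_2$ by
\begin{equation}\label{tower}
\Theta_0=0\qquad\text{and}\qquad\Theta_j(t)=\frac{\Theta_{j-1}(t^2)+t}{(t+1)^{m_j}}\quad\text{for } 1\le j\le J.
\end{equation}
The only finite pole of $\Theta_j$ is at $t=1$. Its order $n_j$ satisfies $n_1=m_1$ and $n_j=2n_{j-1}+m_j$. The denominator of $\Theta_J$ is thus $(t+1)^{n_J}$, with
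\begin{equation}\label{order}
n_J=\sum_{j=1}^J2^{J-j}m_j.
\end{equation}
Let $\delta_j$ be the supremum of $e_{\Theta_j}(x)$ over all $x\in\K(t)$ other than $\Theta_j$.

\begin{lem}\label{recursion}
One has $\delta_0\le0$ and, for $1\le j\le J$,
\begin{equation}\label{crude}
\delta_j\le\max\left\{m_j,\;2\delta_{j-1}-m_j+2\right\}.
\end{equation}
If $j\ge2$ and $m_{j-1}\ge2$, then also
\begin{equation}\label{fine}
\delta_j\le\max\left\{m_j,\;2m_{j-1}-m_j+2,\;2\delta_{j-1}-m_j\right\}.
\end{equation}
\end{lem}

\begin{proof}
If $x\neq0$ is written as in~\eqref{lowest}, then $e_{\Theta_0}(x)=-\deg P-\deg N\le0$ by~\eqref{excessdeg}. This is the first claim.

Let $x\neq\Theta_j$ have excess larger than $m_j$. By Lemma~\ref{lift}, it is the lift of some $z$. As $\Theta_j$ is the lift of $\Theta_{j-1}$, one has $z\neq\Theta_{j-1}$. Point 2 of Proposition~\ref{descent} then yields~\eqref{crude}.

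To obtain~\eqref{fine}, distinguish the two cases in that statement. If $z$ does not take the value 1 at $t=1$, then $e_{\Theta_j}(x)\le2\delta_{j-1}-m_j$. Suppose that $z(1)=1$. At level $j-1$, every lift has a pole at $t=1$, because $m_{j-1}\ge2$. Hence $z$ is not a lift, and Lemma~\ref{lift} forces $e_{\Theta_{j-1}}(z)\le m_{j-1}$. Consequently $e_{\Theta_j}(x)\le2m_{j-1}-m_j+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmtwo}]
Assume first that $n=2^{m+1}-m-2$. Take $J=m$ and $m_j=j$. Then $n_J=n$ by~\eqref{order}, and~\eqref{crude} gives $\delta_j\le j$ by induction. Set $\Xi_n=\Theta_m$. The quantity $\langle Nt^k\Xi_n\rangle$ vanishes only if $(t+1)^n$ divides $N$, so Lemma~\ref{reduction} provides the lower bound $2^{-m}$. Since $n\ge2^m$ when $m\ge2$, this bound implies~\eqref{mainineq}.

\paragraph{}
For general $n$, consider exponents of the form
$$m_j=j+a+b_j,\qquad\text{where } a\in\{1,2,3,4\}\text{ and } b_1,\dots,b_J\in\{0,1\}.$$
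All of them are at least 2. By~\eqref{order},
\begin{equation}\label{range}
n_J=2^{J+1}-J-2+a\left(2^J-1\right)+b,\qquad\text{where } b=\sum_{j=1}^J2^{J-j}b_j.
\end{equation}
The integer $b$ takes every value from $0$ to $2^J-1$. For fixed $J\ge1$, the order $n_J$ therefore takes every value from $3\cdot2^J-J-3$ to $7\cdot2^J-J-7$. The first of these intervals starts at 2. The interval for $J+1$ starts at $6\cdot2^J-J-4$, which is at most one more than $7\cdot2^J-J-7$. Hence every $n\ge2$ is of the form~\eqref{range}. Choose such a representation and set $\Xi_n=\Theta_J$.

The next claim is that
\begin{equation}\label{claim}
\delta_j\le j+a+2\qquad\text{for } 1\le j\le J.
\end{equation}
For $j=1$, inequality~\eqref{crude} gives $\delta_1\le m_1\le a+2$. For $j\ge2$, assume~\eqref{claim} at level $j-1$. The three terms in~\eqref{fine} are then bounded as follows:
\begin{align*}
m_j&\le j+a+1,\\
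2m_{j-1}-m_j+2&\le2(j+a)-(j+a)+2=j+a+2,\\
2\delta_{j-1}-m_j&\le2(j+a+1)-(j+a)=j+a+2.
\end{align*}
This proves~\eqref{claim}.

If $a\le3$, then $n\ge3\cdot2^J-J-3\ge2^J$ and $\delta_J\le J+5$. If $a=4$, then $n\ge6\cdot2^J-J-6\ge2^{J+1}$ and $\delta_J\le J+6$. In both cases $\delta_J\le\log_2n+5$. Lemma~\ref{reduction} and the comment following it complete the proof.
\end{proof}

\begin{rem}
The estimate is nearly exact for the fractions~\eqref{tower}. Indeed, $\deg\Theta_J=1-m_J$, so that the first partial quotient of $\Theta_J$ has degree $m_J-1$ whenever $m_J\ge2$.
\end{rem}

\subsection{Fields Containing a Non--Square}

\begin{proof}[Proof of Theorem~\ref{thmodd}]
The $j$th term in~\eqref{defThetanu} has degree $2-3\cdot2^j$, so the series converges. It satisfies
$$\Theta_\nu(t)=\frac{\Theta_\nu(t^2)+t}{t^2-\nu},$$
which is~\eqref{mahler} with $\Theta=\Phi=\Theta_\nu$ and $d=2$.

Suppose that some $x\in\K(t)$ has excess at least 3, possibly infinite. Choose such an $x$ with $H(x)$ minimal. By Lemma~\ref{lift}, it is the lift of some $z$. Point 1 of Proposition~\ref{descent} shows that $H(z)<H(x)$ and that $2e_{\Theta_\nu}(z)-2\ge3$. A finite excess being an integer, $e_{\Theta_\nu}(z)\ge3$. This contradicts the choice of $x$.

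Every excess is thus at most 2. In particular $\Theta_\nu$ is irrational, and $c(\Theta_\nu)\ge2^{-2}$ by Lemma~\ref{reduction}. Finally $\Theta_\nu=t^{-1}+\nu t^{-3}+\cdots$ with $\nu\neq0$, so that $|\langle t\Theta_\nu\rangle|=2^{-2}$.
\end{proof}

\section{Further Remarks}

\subsection{The Paper--Folding Series}

Let $f_n$ equal 1 when the odd part of $n$ is congruent to 3 modulo 4, and 0 otherwise. The Paper--Folding series of~\cite{ANL} is
$$\Psi\,=\,\sum_{n\ge1}f_nt^{-n}\,=\,\sum_{j\ge0}\frac{t^{2^j}}{t^{2^{j+2}}-1}.$$
For $\nu=-1$, the denominators in~\eqref{defThetanu} telescope to $(t^{2^{j+2}}-1)/(t^2-1)$. Hence $\Theta_{-1}=(t^2-1)\Psi$, whose coefficients form the Pagoda sequence of~\cite{ANL} up to a shift. Since
$$\left|\langle Nt^k\Theta_{-1}\rangle\right|\le4\left|\langle Nt^k\Psi\rangle\right|,$$
Theorem~\ref{thmodd} gives $c(\Psi)\ge2^{-4}$ whenever $-1$ is not a square in $\K$. This recovers the lower bound established in~\cite{ANL} over $\F_3$.

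\subsection{The Obstruction in Characteristic Two}

Proposition~\ref{descent} shows where the logarithm in Theorem~\ref{thmtwo} comes from. Suppose that the same exponent $m\ge2$ is used at every level. The map $e\mapsto2e-m$ fixes $m$, which is also the threshold in Lemma~\ref{lift}. If the case $z(1)=1$ never occurred, the proof of Theorem~\ref{thmodd} would carry over unchanged.

However, an approximation $z$ of excess $m$ with $z(1)=1$ lifts to one of excess $m+2$. Its successive lifts have a pole at $t=1$, and their excesses are $m+4$, $m+8$, and so on. The corresponding case in Point 1 is ruled out because the residue of $t$ modulo $t^2-\nu$ does not lie in $\K$. Over a finite field of characteristic 2, the residue of $t$ at any prime is a square, and this argument is not available. Raising the exponent by one at each level compensates for this.

\begin{qst}
For $n\ge 1$, let $\delta(n)$ be the least integer $\delta$ for which some $\Theta\in\F_2\left(\left(t^{-1}\right)\right)$ satisfies $|N|\cdot|\langle Nt^k\Theta\rangle|\ge2^{-\delta}$ for all $k\ge0$ and all non--zero $N\in\F_2[t]$ of degree less than $n$. Is $\delta(n)$ of order $\log n$?
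\end{qst}

Theorem~\ref{thmtwo} states that $\delta(n)\le\log_2n+5$. By compactness, $t$--LC holds over $\F_2$ if and only if $\delta(n)$ tends to infinity. Robertson~\cite{R} has conjectured that $t$--LC does hold over this field.

\end{document}
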